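\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\title{Maintaining Reeb Graphs of Dynamic Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a piecewise-linear function on a triangulated surface with $n$ edges
whose vertex heights move continuously. For terrains, Agarwal, Arge,
M{\o}lhave, Revsb{\ae}k and Yang maintain the contour tree using certificates
that fail only when two neighbors, or two saddles on a common contour, reach the
same height. We show that these certificates suffice to maintain the Reeb graph
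efficiently on every compact surface, orientable or not, with or without
boundary. The data structure is deterministic, has size $O(n\log n)$, and
repairs a failure in $O(\log^4 n)$ amortized time when saddles have bounded
multiplicity. No bound depends on the genus $g$. The previous structure, for
closed orientable surfaces, has size $O(gn)$ and a term
$gn\operatorname{polylog} n$ in its bound on the number of events.
\end{abstract}

\section{Introduction}
The Reeb graph of a function $h$ on a mesh $\M$ is obtained by shrinking every
\emph{contour}, that is, every component of a level set, to a point. It is a
standard tool in terrain analysis, shape analysis and visualization. When $h$
varies with time, one would like to spend work on the graph only when it
changes. Keeping the vertices sorted by height is too expensive for this
purpose, since their order can change quadratically often while the graph stays
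the same.

For a terrain the Reeb graph is a tree, and the image of a monotone path of $\M$
is determined by its two ends. This makes it easy to find the arc containing a
given point, and hence to repair the tree. On a surface with handles the Reeb
graph has loops, and the ends no longer determine the path. In this paper we
show that the missing information can be maintained at polylogarithmic cost,
with no additional certificates.

\subsection{Related Work}
The Reeb graph of a fixed function can be computed in $O(n\log n)$ time, as
shown by Cole-McLaughlin et al.~\cite{loops} for surfaces and by
Parsa~\cite{parsa} for arbitrary complexes. For time-varying functions on the
3-sphere, Edelsbrunner et al.~\cite{ehmps} classified the possible changes and
processed each in $O(n)$ time. Safa and Wang~\cite{sw} update contour trees in
$O(\log n)$ time, but have an event whenever any two vertices meet on a contour.
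Parsa~\cite{thesis} studied Reeb graphs of arbitrary complexes, with the
exchange of two consecutive vertex heights as the basic event.

Agarwal et al.~\cite{source} gave a kinetic data structure~\cite{bgh} for
terrains that spends $O(\log n)$ time per event and has events only for adjacent
vertices and for saddles on a common contour. If two heights become equal $O(1)$
times, it has $O(n+\kappa)$ events, where $\kappa$ counts the changes of the
tree~\cite{socg}. The work closest to ours is that of Agarwal, Fox and
Nath~\cite{afn} on closed orientable surfaces of genus $g$. Their structure
processes an event in $O(\log^2 n)$ time. However, its size is $O(gn)$, and its
bound on the number of events is $O(gn\operatorname{polylog}n)$ even for
$\kappa=0$. For large genus both bounds are quadratic.

\subsection{Our Results}
Let $\mu(v)$ be the total number of components of the lower and upper links of a
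vertex $v$. If all saddles are simple, as assumed in~\cite{source}, then
$\mu(v)\le 4$.

\begin{theorem}\label{thm:main}
Let $\M$ be any triangulated compact connected 2-manifold with $n$ edges. There
is a deterministic kinetic data structure of size $O(n\log n)$, built in
$O(n\log^4 n)$ time, that explicitly maintains the Reeb graph $\RG$. It has one
certificate for each edge of $\M$ and each arc of $\RG$. A certificate fails
only when $h(u)=h(v)$ for two adjacent vertices, or for two saddles on the same
contour. The failure is handled in $O((\mu(u)+\mu(v))\log^4 n)$ amortized time.
The arc containing a given point of an edge of $\M$ can be found in
$O(\log^4 n)$ worst-case time.
\end{theorem}

In particular, if $\mu$ is bounded and adjacent vertices exchange their order
$O(1)$ times, there are $O(n+\kappa)$ events and the total time is
$O((n+\kappa)\log^4 n)$. This is within a polylogarithmic factor of the time
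needed to read the mesh and report the changes, for every genus. We do not match
the $O(\log n)$ worst-case time per event and the linear size known for
terrains.

The proof has two parts. First, we draw non-crossing monotone paths on $\M$ and
describe each arc by the cyclic order in which these paths cross it. An event
reroutes only a few bundles of parallel paths (Sections~\ref{sec:prelim}
and~\ref{sec:change}). Second, we store the possibly quadratic number of
crossings in a structure that can copy, split, join and delete both rows and
columns (Section~\ref{sec:grid}). Section~\ref{sec:events} combines the two.
Section~\ref{sec:ext} treats boundaries and non-orientable surfaces, and adds a
short result on contour trees in higher dimensions.

Several ideas are borrowed. Our paths refine the ascent and descent trees
of~\cite{source} and resemble the quasi Morse--Smale complexes of~\cite{ehz}.
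The data structure uses path copying~\cite{dsst}, balanced
grammars~\cite{rytter}, the logarithmic method~\cite{bs}, and link-cut
trees~\cite{st}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Critical points}
The function $h$ is linear on each triangle, and its values at the vertices are
distinct. Every edge is directed from its \emph{bottom} to its \emph{top}. An
\emph{upper wedge} of $v$ is a maximal run of consecutive outgoing edges around
$v$, and a \emph{lower wedge} is such a run of incoming edges. Thus $v$ has
$\mu(v)$ wedges. It is a \emph{minimum} if it has no lower wedge, a
\emph{maximum} if it has no upper wedge, \emph{regular} if it has exactly one of
each, and a \emph{saddle} otherwise. All but the regular vertices are
\emph{critical}.

\paragraph{Reeb graphs}
The \emph{nodes} of $\RG$ are the critical vertices. Its \emph{arcs} are the
components that remain when the contours through critical vertices are removed
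from $\M$. Each arc is directed from the node bounding it below to the node
bounding it above. Parallel arcs may occur.

\paragraph{Sweeping past a vertex}
Until Section~\ref{sec:ext}, $\M$ is oriented and has no boundary. For later use
we allow two edges between the same vertices, but every triangle has three
distinct vertices. Wedges and contours are read from left to right, facing
uphill. A contour that avoids the vertices is thus a cyclic sequence of edges.

Let $v$ be a regular vertex or a saddle, with wedges $U_1,L_1,\dots,U_k,L_k$ in
clockwise order, where the $U_i$ are upper and indices are modulo $k$. The edges
$\first(L_{i-1})$ and $\first(U_i)$ share a triangle; call its third edge $a_i$.
The edges $\last(L_i)$ and $\last(U_i)$ share a triangle; call its third edge
$b_i$. When the level rises past $v$, the only change in the contours is that
\begin{equation}\label{eq:sweep}
\text{the sequences } a_{i+1}L_i\,b_i
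\text{ are replaced by the sequences } a_i\,U_i\,b_i \qquad (1\le i\le k).
\end{equation}

\paragraph{Strands}
We give each edge $e$ two words $P(e)$ and $S(e)$ whose symbols are edges. For a
sequence of edges $F=e_1\cdots e_j$ write
\[
D(F)=P(e_1)e_1\cdots P(e_j)e_j,\qquad A(F)=e_1S(e_1)\cdots e_jS(e_j).
\]
At every regular vertex and saddle set
\begin{equation}\label{eq:def}
P(\first(L_i))=D(U_{i+1}),\qquad S(\last(U_i))=A(L_i).
\end{equation}
All other words $P(e)$ and $S(e)$ are empty. The recursion terminates because
$P(e)$ refers only to edges above $e$, and $S(e)$ only to edges below $e$. We
write $D(m)$ for the cyclic word obtained from the edges around a minimum $m$,
and $A(m)$ for that of a maximum.

The \emph{cable} of $e$ is $P(e)\,e\,S(e)$. The \emph{word of a contour} is the
cyclic concatenation of the cables of its edges.

\begin{lemma}\label{lem:sweep}
Every edge occurs exactly once in the words $D(m)$ taken together. As the level
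rises, the word $D(m)$ appears at a minimum $m$, and $A(m)$ disappears at a
maximum $m$. At any other vertex, the only change in the words of the contours
is that the predecessor of each $\first(L_i)$ changes from $\last(U_{i+1})$ to
$\last(U_i)$. In particular, nothing changes at a regular vertex.
\end{lemma}
\begin{proof}
Every edge lies in one upper wedge $U$. Unless $U$ surrounds a minimum,
\eqref{eq:def} uses $D(U)$ for exactly one edge, and this edge lies in an upper
wedge of a lower vertex. The inclusions among the words $D(U)$ therefore form a
forest rooted at the minima, which proves the first claim. Edges leaving a
minimum have empty $S$, and edges entering a maximum have empty $P$, which
proves the second. Finally, the cables of $L_i$ concatenate to
$D(U_{i+1})A(L_i)$, and those of $U_i$ to $D(U_i)A(L_i)$. Substituting these
in~\eqref{eq:sweep} gives the third.
\end{proof}

Each arc of $\RG$ thus has a well-defined word. Moreover, the edges whose cables
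contain a symbol $e$ form an ascending path through $e$ from a minimum to a
maximum. We call this path the \emph{strand} $e$. A strand is \emph{special} if
$e$ is the first edge of a lower wedge of a saddle, and that saddle is its
\emph{pivot}. A strand changes its predecessor only at its pivot.

\begin{lemma}\label{lem:parallel}
(i) A strand that is not special has the same predecessor on all its arcs, and
the two strands visit the same arcs.

(ii) Let $I$ be a subword of $D(m)$ containing a special strand, and let $z$ be
the lowest pivot of its strands. All strands of $I$ follow the same path in
$\RG$ from $m$ to $z$, and $I$ is a subword on every arc of this path. The same
holds for a subword of $A(m)$, from its highest pivot to $m$.
\end{lemma}
\begin{proof}
In (i) the two strands are consecutive all the way from a minimum to a maximum.
In (ii) no strand of $I$ changes its predecessor between the heights of $m$ and
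$z$, so $I$ stays together. One of its strands passes through $z$.
\end{proof}

\section{Continuous Height Change}\label{sec:change}
We make the usual kinetic assumptions: ties occur at isolated times and for one
pair of vertices at a time, and the next crossing of two given heights can be
computed in $O(1)$ time. The height order then changes by \emph{swaps} of
consecutive vertices. Only this order matters, so we describe a swap as follows.
Before it, $h(u)=y_1<y_2=h(v)$. After it, $h(v)=y_1$ and $h(u)=y_2$. We also fix
levels $y^-<y_1<y^0<y_2<y^+$ with no other vertex in $[y^-,y^+]$.

\begin{lemma}\label{lem:quiet}
If neither an edge nor an arc joins $u$ and $v$, the swap changes neither $\RG$
nor the word of any arc.
\end{lemma}
\begin{proof}
No edge is reversed, so each vertex performs the same operation on words in
Lemma~\ref{lem:sweep} as before. An arc is the lifetime of a word, from the
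critical vertex that produces it to the next one that acts on it. If $u$ or $v$
is regular, its operation is the identity. Otherwise $v$ acts on no word
produced by $u$, because no arc joins them. The two operations then concern
disjoint sets of words, and their order is irrelevant.
\end{proof}

The remaining swaps are \emph{events}. As in~\cite{source}, an event is
\emph{local} if $u$ and $v$ are adjacent, and an \emph{interchange} otherwise.
In an interchange an arc from $u$ to $v$ shrinks to a point, so the two vertices
meet on a contour. Both are saddles. Indeed, if $u$ were a minimum, the contour
of that arc would cross only edges leaving $u$, and one of them would have to
enter $v$. The case where $v$ is a maximum is symmetric.

\subsection{Contours near an event}
Let $E^0$ be the set of edges joining $u$ and $v$. Let $E^-$ be the other edges
entering $u$ or $v$, and $E^+$ the other edges leaving them. Removing $E^0$
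breaks the wedges of $u$ and $v$ into upper and lower \emph{fans}, which are the
same before and after the event. Let $X$ consist of $E^0$ and the first and last
edge of every fan. Then $|X|=O(\mu)$, where $\mu=\mu(u)+\mu(v)$. Both before and
after the event, $X$ contains all strands with pivot $u$ or $v$. No strand
outside $X$ becomes special or ceases to be special.

A contour at level $y^-$, $y^0$ or $y^+$ is \emph{involved} if it crosses an
edge incident to $u$ or $v$. Any other contour at these levels keeps its edges
from $y^-$ to $y^+$, and the event does not affect its word.

\begin{lemma}\label{lem:involved}
A contour at one of these three levels is involved if and only if its word
contains a strand of $X$.
\end{lemma}
\begin{proof}
An involved contour crosses an edge of $E^0$ or a whole fan. It therefore
crosses some $e\in X$, and the cable of $e$ contains $e$. Conversely, a strand
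of $X$ passes through $u$ or $v$ and meets no other vertex between $y^-$ and
$y^+$.
\end{proof}

\subsection{Rerouting the strands}
A \emph{descending piece} is a word $D(F)$ for an upper fan $F$, or a single
edge of $E^0$. An \emph{ascending piece} is a word $A(F)$ for a lower fan $F$,
or a single edge of $E^0$. The event does not change the pieces. Primes denote
words after the event.

\begin{lemma}\label{lem:reroute}
(i) The words $P(f)$ for $f\in E^-$, together with $D(u)$ if $u$ is a minimum,
are concatenations of descending pieces, with each piece used exactly once. The
same holds for the words $P'(f)$, together with $D'(v)$ if $v$ becomes a
minimum.

(ii) Below $y_1$, the event changes the words of the contours exactly by
replacing $P(f)f$ with $P'(f)f$ for every $f\in E^-$.

Symmetric statements hold above $y_2$, for ascending pieces and the words
$fS(f)$ with $f\in E^+$.
\end{lemma}
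\begin{proof}
Every upper wedge of $u$ or $v$ is a concatenation of fans and edges of $E^0$.
Applying~\eqref{eq:def} at the higher vertex and then at the lower one gives (i).

For (ii), let $e$ have its bottom below $y_1$. Then $S(e)$ is unchanged and
contains no edge of $E^-$. The same is true of $P(e)$ if the top of $e$ is above
$y_2$. If $e\in E^-$, then $P(e)$ is replaced as claimed. If the top of $e$ is
below $y_1$, then $P(e)$ is a concatenation of words $P(e')e'$ for edges $e'$
leaving that vertex, and the claim follows by downward induction on the top. The
proof above $y_2$ is the same with $S$ in place of $P$.
\end{proof}

In an interchange the new arrangement of the pieces equals the old one. In all
cases it can be computed from the fans in $O(\mu)$ time, and every edge $f$ that
loses or receives a piece lies in $X$.

\section{Dynamic Grids}\label{sec:grid}
A \emph{grid} is a finite set of \emph{cells}, partitioned into lists called
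\emph{rows} and also into lists called \emph{columns}. Empty lists are allowed.
Each row has a \emph{key} that can be evaluated in constant time. Keys may
change, but they must always increase strictly along each column. In particular,
a row and a column share at most one cell. We allow the following updates,
provided they respect this condition.
\begin{itemize}
\item \emph{Create} a row and a column consisting of one common cell.
\item \emph{Copy} a row, giving the copy a new key. Each new cell is placed
directly after its original in the column.
\item \emph{Copy} a column. Each new cell is placed directly after its original
in the row.
\item \emph{Split} a row or a column after a given cell.
\item \emph{Join} two columns, or two rows of equal key, by concatenation.
\item \emph{Delete} a row or a column with all its cells.
\end{itemize}
A \emph{simple query} returns the first or last cell of a row or column, or a
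neighbor of a cell in its row. The query $\textsc{Find}(c,y)$ returns the last
cell of column $c$ whose row has key less than $y$. A cell is returned with its
row and column, and may be used until the next update.

A \emph{link} is a pair of consecutive cells in a row. If the next cells in
their two columns again form a link, this link is its \emph{successor}. A link
with no successor is a \emph{break}.

\begin{theorem}\label{thm:grid}
Suppose that an initially empty grid never has more than $N$ rows, columns or
breaks. It can be maintained in $O(N\log N)$ space and $O(\log^3N)$ amortized
time per update. Simple queries take $O(\log^3N)$ time and \textsc{Find} takes
$O(\log^4N)$ time, in the worst case.
\end{theorem}

\subsection{Representation}
A \emph{diagram} is a directed acyclic graph whose edges we call \emph{wires}.
It has three kinds of \emph{elements}. A \emph{source} has no incoming wire and
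at most one outgoing wire. A \emph{gate} has a left and a right outgoing wire,
and a non-empty ordered list of incoming wires. A \emph{sink} has only an
ordered list of incoming wires.

The sources represent rows, the sinks represent columns, and the source-to-sink
paths represent cells. Two cells of a row are compared where their paths first
differ, reading from the source. Two cells of a column are compared where their
paths first differ, reading from the sink. It follows that the elements
reachable from a source form a binary tree, and that each link of the row
\emph{belongs} to one gate of this tree, namely the one where its two paths
separate. It also follows that the rows reaching an element $x$ are consecutive,
and in the same order, in all columns reachable from $x$.

Every gate has an integer \emph{layer}. Sources have layer $+\infty$ and sinks
have layer $-\infty$. Layers do not increase along wires. We will maintain the
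following invariant:
\begin{equation}\label{eq:depth}
\text{$O(\log N)$ layers are in use, and a path has $O(\log N)$ gates in each
of them.}
\end{equation}

Incoming lists are stored as balanced trees with split and concatenate, and we
keep a list of the gates of each layer. The first incoming wires of all elements
form a forest rooted at the sources. We store it as a link-cut forest, which
supports linking, cutting and finding a root in logarithmic worst-case
time~\cite{st}. The root above $x$ is the first row that reaches $x$.

A simple query follows $O(\log^2N)$ wires, each in $O(\log N)$ time. For
$\textsc{Find}(c,y)$, start at the sink $c$. By binary search, choose the last
incoming wire whose first row has key less than $y$, move to its tail, and
repeat. This makes $O(\log^3N)$ root queries. Both query bounds follow.

\subsection{Updates}
Updates are numbered $j=1,2,\dots$ within phases that are defined below.
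Operations on empty lists are trivial.

\paragraph{Creating, copying and joining}
A new cell is a wire from a new source to a new sink. To copy a row, add a
source whose wire comes directly after the original source's wire in the same
incoming list. To copy a column, turn its sink into a gate of layer $-j$ with
two new sinks as children. To join two rows, put their trees under a new gate of
layer $j$. To join two columns, merge their sinks and concatenate the incoming
lists.

\paragraph{Splitting}
First \emph{isolate} the given path $p$. Proceeding from the source, replace
each gate of $p$ by up to three copies in the same layer. These receive,
respectively, the incoming wires before that of $p$, the wire of $p$, and the
wires after it. In the list of each child, the wires of the copies replace the
old wire, in this order. The grid is unchanged, and every gate of $p$ now has
one incoming wire.

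To split the column, split the list of the sink after the wire of $p$. To split
the row, remove the gate of the link following $p$, and distribute its ancestors
into a left and a right tree, as in splitting a search tree without rebalancing.
All these gates lie on $p$, so no other row is affected. Wires into the subtrees
hanging off them keep their places in the incoming lists. No new ancestor
relation between gates is created.

\paragraph{Deleting}
To delete a row, remove its source, and then repeatedly remove gates with no
incoming wire. To delete a column, remove its sink. Each gate $x$ that had a
wire to this sink is left with one child. Remove $x$, and substitute its
incoming list for its wire in the list of that child.

\medskip
An update creates $O(\log N)$ gates per layer. It takes $O(\log^3N)$ time, plus
$O(\log N)$ for each deleted wire, which we charge to the creation of that wire.
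No update lengthens a path within an existing layer.

We will restore~\eqref{eq:depth} by merging layers. Rebalancing costs a
logarithmic factor in size, and these factors must not accumulate. We therefore
measure a group of layers by a quantity that rebalancing does not increase.

A \emph{band} $B$ is an interval of integers, regarded as a set of layers. A
\emph{$B$-link} is a link that belongs to a gate in $B$. Its \emph{type} is the
pair formed by the first element below $B$ on each of its two paths. A $B$-link
is a \emph{$B$-break} unless it has a successor that is a $B$-link of the same
type. Let $\beta(B)$ be the number of $B$-breaks. Note that $\beta(\mathbb Z)$
is the number of breaks of the grid.

\begin{lemma}\label{lem:breaks}
An update increases $\beta(B)$ by $O(1)$, for every band $B$.
\end{lemma}
\begin{proof}
Creating a cell or joining columns creates no $B$-break, and joining rows adds
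one link. When a row is copied, each of its links gets its copy as successor,
and the copy takes over its old status. When a column is copied, old types are
renamed uniformly. The links between the twin columns all belong to one gate, and
only the last of them is a break.

Consider the isolation of a path $p$ in row $r$. The rows reaching a gate of $p$
are divided into those before $r$, the row $r$, and those after $r$. Suppose
that a $B$-link and its successor had the same type and now do not. Then one of
them lies in $r$, and its type contains the first element of $p$ below $B$. At
most two $B$-links of $r$ have this property. Splitting the column afterwards
affects only the links at $p$. Splitting the row removes one link, and every
other link keeps its gate. Among the maximal subtrees of $r$ below $B$, only one
that contains the removed gate is altered. Hence at most two $B$-links change
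type.

When a row is deleted, a surviving link becomes a $B$-break only if its deleted
successor was one. So $\beta(B)$ does not increase.

Finally, let a column $c$ be deleted. Every remaining link is an old link, or is
formed from two old links sharing a cell of $c$. In the second case it belongs
to the higher of their two gates. Suppose it is a $B$-link and none of its
constituents was a $B$-break. If it has two constituents that are both
$B$-links, their successors share the next cell of $c$ and are merged in the
same way. If one constituent lies below $B$, its gate is in the subtree of an
element of the other's type. The successor of that other constituent has the
same type, so it is again merged in the same way. In these cases, and when there
is only one constituent, the link has a successor, and their types are
transformed alike. Thus each new $B$-break has an old $B$-break as a
constituent, and $\beta(B)$ does not increase.
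\end{proof}

\subsection{Rebuilding}
\begin{lemma}\label{lem:rebuild}
Let a band $B$ contain $s$ gates. In $O((s+\beta(B)\log N)\log N)$ time, they
can be replaced by $O(\beta(B)\log N)$ gates in any one layer of $B$, with
$O(\log N)$ of them on each path. The grid does not change, and $\beta(B')$ does
not increase for any band $B'$ that contains $B$ or is disjoint from it.
\end{lemma}
\begin{proof}
We first detach $B$. In the incoming list of each gate of $B$, replace every
maximal run of wires from above $B$ by a temporary source. In the list of each
element below $B$, give every maximal run of wires from $B$ to a temporary sink.
This takes $O(s)$ list operations. The key of a temporary source is that of the
first row using its run. We obtain a diagram of size $O(s)$ for a grid $G$,
whose rows have at most $N$ cells. Since cells are ordered lexicographically,
any other diagram for $G$ can be attached in its place without changing the full
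grid.

The grid $G$ has at most $\beta(B)$ breaks. To see this, map a link of $G$ to
the corresponding $B$-link in the last row that uses the run of its source. This
map is injective. If the image has a successor that is a $B$-link of the same
type, then that successor leaves $B$ through the same two runs, and so yields a
successor in $G$. Links form chains under the successor relation, so $G$ also
has at most $\beta(B)$ links that are not successors.

We now build a balanced diagram for $G$. In $O(s)$ time, compute for each gate
its first row and the two columns of its link, and for each row its first and
last column. Process the rows by increasing key, while maintaining a partition
of the columns into sequences, initially singletons. For a row $r$, consider the
column pairs $(c,c')$ of the gates whose first row is $r$. For each pair that is
not already consecutive, cut the sequences after $c$ and before $c'$. Also cut
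before the first and after the last column of $r$. Then concatenate at these
pairs.

We claim that $r$ is now one of the sequences. Any other link of $r$ belongs to
a gate reached by an earlier row, and is therefore a successor. If a link is a
successor, its two columns were consecutive after the last row containing either
of them was processed. They have not been separated since, because a cut is made
only next to a column of the current row, and never at one of its links. This
proves the claim. It also shows that there are at most $\beta(B)$
concatenations in total, and hence at most $\beta(B)$ nontrivial cuts.

Store the sequences as AVL trees with the columns at the leaves and with parent
pointers for the current trees. Cut and concatenate by path copying: an
operation retires $O(\log N)$ gates and creates $O(\log N)$ new ones, and
retired gates keep their wires. After processing $r$, attach its source to the
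root of its sequence. Order each incoming list by time of creation. An element
has at most one current parent, and a retired parent never returns. Hence a later
row enters an element through the same or a later wire, and all columns are
ordered correctly. Finally, discard the gates that no source reaches. The bounds
on time, size and depth follow.

If $B'$ contains $B$ or lies below it, the $B'$-links and their types are
unchanged. Let $B'$ lie above $B$, and suppose a $B'$-link and its successor have
the same type, containing a gate $x$ of $B$. Their paths enter $x$ from $B'$
through equal or adjacent wires. These lie in one run, so they lead to the same
new gate. Thus no $B'$-break is created.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Assume that $N$ is a power of two, and use phases of $N$ updates. After update
$j<N$, let $2^i$ be the largest power of two dividing $j$. Rebuild the band
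$(j-2^i,j]$ into layer $j$, and the band $[-j,-j+2^i)$ into layer $-j$. After
update $N$, rebuild $\mathbb Z$ into layer $0$ and start a new phase. As in a
binary counter, $O(\log N)$ layers are in use, so~\eqref{eq:depth} holds.

A band $B$ rebuilt after update $j<N$ was empty $2^i$ updates earlier. Every
band rebuilt in the meantime is contained in $B$ or disjoint from it. By
Lemmas~\ref{lem:breaks} and~\ref{lem:rebuild}, $\beta(B)=O(2^i)$. Layers $\pm j$
therefore start with $O(2^i\log N)$ gates. They are absorbed $2^i$ updates
later, and gain $O(\log N)$ gates per update, so this size bound holds
throughout. Likewise, layer $0$ always has $O(N\log N)$ gates, because
$\beta(\mathbb Z)\le N$.

Summing geometric series, the space is $O(N\log N)$, and a band of length $2^i$
has $O(2^i\log N)$ gates when it is rebuilt. That rebuild takes
$O(2^i\log^2N)$ time and occurs at most once in $2^i$ updates. The same holds
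for the end of a phase, with $2^i=N$. Summing over $i$ gives $O(\log^3N)$
amortized time per update.
\end{proof}

\section{Event Handling}\label{sec:events}
We would like to use the arcs as rows and the strands as columns. However, a
piece may contain many strands, and we cannot move them one at a time. We
therefore let a single column represent a bundle of parallel strands.

\subsection{Data Structure}
We store $\RG$ explicitly, and the wedge boundaries around each vertex in a
search tree. The words $D(m)$ and $A(m)$, of total length $2n$, are kept in
balanced trees. These support splitting, concatenation, order comparison, and
finding the nearest preceding marked symbol, in $O(\log n)$ time. During an event
a few strands are declared \emph{exposed}. Special and exposed strands are
marked.

We also keep a grid with one row for each arc. Its key is the current height of
the lower end of the arc. Each column is a portion of a strand, with one cell
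for each arc of that portion. We say that the strand is \emph{stored} on these
arcs. The invariant is:
\begin{quote}
The row of an arc, read cyclically, is the word of the arc restricted to the
strands stored on it.
\end{quote}

An exposed strand is stored entirely, in one column. A strand that is neither
exposed nor special is not stored. Each remaining strand is a leaf of one
\emph{lower tree} and one \emph{upper tree}.

A lower tree is an AVL tree whose leaves are the special strands of a subword of
some $D(m)$. This subword begins and ends with a leaf and contains no exposed
strand. For a subtree $t$, let $c(t)$ be its first leaf and $z(t)$ the lowest
pivot of its leaves. The subtree owns a possibly empty column $K(t)$. This is
the portion of $c(t)$ from $z(t')$ to $z(t)$, where $t'$ is the parent of $t$,
or from $m$ to $z(t)$ if $t$ is the root. By Lemma~\ref{lem:parallel}, the path
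of $c(t)$ in $\RG$ does visit these nodes in this order. Upper trees are defined
in the same way from the words $A(m)$, with highest pivots and with the root
column ending at the maximum. Thus a strand is stored by its lower tree only
below its pivot, and by its upper tree only above it.

Between events no strand is exposed, and each word $D(m)$ or $A(m)$ has at most
one tree. The nodes $z(t)$ and the columns are determined by the trees, $\RG$ and
the words of the arcs. By Lemma~\ref{lem:quiet} the whole structure therefore
remains valid between events.

\paragraph{Splitting and concatenating trees}
To remove the root $t$ of a lower tree, with children $t_1$ and $t_2$, copy
$K(t)$. Join the original to $K(t_1)$ and the copy to $K(t_2)$. This preserves
the invariant: by Lemma~\ref{lem:parallel}(ii), $c(t_2)$ follows $c(t_1)$ on
every arc of $K(t)$, and no strand between them is stored there.

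Conversely, let $t_1$ and $t_2$ be neighboring trees with no exposed strand
between them. Their root columns are cyclic neighbors in every row until the
shorter one ends. Simple queries at its last cell give the matching cell of the
other column, which we split there. Of the two lower parts, the one on $c(t_1)$
becomes the column of a new common root, and the other is deleted.

Upper trees are treated symmetrically. An AVL tree can be split, and two can be
concatenated, by $O(\log n)$ such removals and creations of roots. Each tree
operation thus costs $O(\log n)$ grid updates and simple queries.

\paragraph{Exposing a strand}
To expose $c$, find the nearest marked strand $c'$ at or before $c$ in its word
$D(m)$. If $c'$ is not exposed, split both its trees so that it is alone in
each, join its two columns, and declare it exposed. If $c\ne c'$, copy the column
of $c'$ to obtain that of $c$. This is correct by
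Lemma~\ref{lem:parallel}(i), since the strands after $c'$ up to $c$ are neither
special nor stored. The subword of a tree cannot contain $c$, since it would
then contain $c'$.

If $c'$ does not exist, the arc leaving $m$ does not end at a saddle. Then $\RG$
is a single arc with an empty row, which we replace by a newly created cell.

\paragraph{Locating a point}
Given a point at height $y$ on an edge $e$, find the nearest special strand $c$
at or before $e$ in its word $D(m)$. If there is none, $\RG$ has only one arc.
Otherwise $c$ visits the same arcs as $e$. If $y$ is below its pivot, let $t$ be
the highest ancestor of $c$ in its lower tree with $z(t)$ above $y$. By
Lemma~\ref{lem:parallel}(ii), $\textsc{Find}(K(t),y)$ returns the desired arc.
Above the pivot we use the upper tree.

\subsection{Repair Mechanisms}
Local events and interchanges are handled by the same six steps.

\paragraph{Step 1: Expose}
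Compute the fans. Expose the strands of $X$ and the first and last strand of
every piece. The ends of a piece are found in $O(\log n)$ time. Indeed, in the
notation of~\eqref{eq:sweep}, $P(\first(L_i))$ is the part of a word $D(m)$
strictly between $a_{i+1}$ and $\first(L_i)$, and $S(\last(U_i))$ is the part of
a word $A(m)$ strictly between $\last(U_i)$ and $b_i$.

Now every lower tree lies inside one descending piece or is disjoint from all of
them. The same holds for upper trees and ascending pieces. The words containing
exposed strands have $O(\mu)$ trees in total.

\paragraph{Step 2: Remove the middle}
For each $c\in X$ and $y\in\{y_1,y_2\}$, use \textsc{Find} to test whether $c$
visits an arc with $y$ in its interior. If so, subdivide the arc at $y$ and copy
its row with key $y$. By Lemma~\ref{lem:involved}, each involved contour now has
its own arc, and we can list these arcs. We call them \emph{lower},
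\emph{middle} and \emph{upper} arcs, according to their level. Delete the middle
arcs and their rows.

\paragraph{Step 3: Reroute}
An unexposed special strand in a descending piece has its pivot above $y_2$.
Hence, below $y_2$, the strands of descending pieces are stored only in columns
of exposed strands and in root columns of lower trees. There are $O(\mu)$ such
columns. Split each at $y_1$ and delete its lower part.

Next, for each $f\in E^-$ with $P'(f)$ non-empty, go through those of these
columns that belong to $P'(f)$, from left to right. For each one, split the
column of $f$ at $y_1$ and copy the lower part. Join the left twin to the column
being processed, and give the right twin back to $f$. This is possible because
$f$ is exposed and lies in no descending piece. By Lemma~\ref{lem:reroute}, all
rows below $y_1$ now satisfy the invariant for the new function.

An unexposed special strand in an ascending piece has its pivot below $y_1$,
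because the strands with pivot $u$ or $v$ are exposed. We can therefore treat
the ascending pieces in the same way above $y_2$, inserting them to the right of
the strands $f\in E^+$.

Make the same rearrangements in the words $D(m)$ and $A(m)$, creating or
discarding a word if $u$ or $v$ becomes or ceases to be an extremum. All cuts
are next to exposed strands, so the subword of every tree remains intact.

\paragraph{Step 4: Restore the middle}
Copy the row of each lower arc with key $y_1$, and apply Lemma~\ref{lem:sweep} at
$v$, which now has height $y_1$. If $v$ is a saddle, cut the copies before the
strands with pivot $v$, which are exposed, and rejoin the parts as the lemma
prescribes. Because rows are stored as linear lists, this needs one further join
per row. If $v$ is a minimum, create one cell for each exposed strand and lower
tree of $D'(v)$. Join these cells into a row, and join each to the front of its
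column. If $v$ is regular, the copies are already correct. It cannot be a
maximum, since it is a saddle or has the higher neighbor $u$.

No column of a tree starts or ends at height $y_1$, except at a new minimum.
The middle rows thus contain exactly the required cells.

\paragraph{Step 5: Update the graph}
An arc with an end at height $y_1$ is incident to $v$ exactly when its contour
crosses a wedge of $v$. This happens exactly when it carries a strand $e\in X$
whose edge $e$ is incident to $v$. The same holds for $u$ at height $y_2$. Every
other loose end carries some strand of $X$, and continues into the adjacent arc
of that strand. So $O(\mu)$ calls to \textsc{Find} determine all incidences. At
each remaining subdivision point, and at $u$ or $v$ if it is regular, merge the
two arcs and delete the upper of their two equal rows. Update the wedge
boundaries and the special marks.

\paragraph{Step 6: Undo the exposure}
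Delete the column of every exposed strand that is not special. Split the column
of every other exposed strand at its pivot, making it a one-leaf lower tree and
a one-leaf upper tree. In each affected word, sort the trees by position and
concatenate them.

\medskip
The six steps use $O(\mu\log n)$ grid updates and simple queries, $O(\mu)$ calls
to \textsc{Find}, and $O(\mu\log n)$ further time.

\begin{lemma}\label{lem:size}
The grid always has $O(n)$ rows, columns and breaks.
\end{lemma}
\begin{proof}
There are $O(n)$ arcs, strands and subtrees. Suppose that the invariant holds,
and consider a link on an arc ending at a node $w$. By Lemma~\ref{lem:sweep}, it
has a successor unless one of the following happens: one of its columns ends at
$w$; another column starts between them at $w$; the word is cut between them at a
strand with pivot $w$; or the next row, as a linear list, wraps around between
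them. We charge these cases to a column, a special strand or a row, each $O(1)$
times. So there are $O(n)$ breaks.

The invariant is suspended only for $O(1)$ consecutive updates in Steps 1 and 6,
and for the $O(\mu)$ updates of Steps 2--5. Since $\mu=O(n)$,
Lemma~\ref{lem:breaks} with $B=\mathbb Z$ covers these moments.
\end{proof}

By Theorem~\ref{thm:grid}, the structure has size $O(n\log n)$, and an event
takes $O(\mu\log^4n)$ amortized time.

\subsection{Event Detection}
For every edge and every arc we certify that its lower end is below its upper
end, and we keep the failure times in a priority queue. These certificates fail
exactly at the events. An event changes $O(\mu)$ of them.

To initialize the structure, compute the words $D(m)$ and $A(m)$ by concatenating
linked lists, and declare all special strands exposed. Sweep over the critical
vertices, creating the rows above each one as in Step~4. Then split each column
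at its pivot and build balanced trees bottom-up. This uses $O(n)$ grid
operations, so it creates $O(n)$ breaks and takes $O(n\log^4n)$ time.
Theorem~\ref{thm:main} is now proved for closed orientable surfaces.

\section{Extensions and Applications}\label{sec:ext}

\subsection{Boundaries and non-orientable surfaces}
If $\M$ is not orientable, pass to its orientable double cover. If the result
has a boundary, glue it to its mirror image along the boundary. We obtain a
closed orientable surface $\widetilde\M$ with $O(n)$ edges, at most two of which
join any pair of vertices. The surface $\M$ is the quotient of $\widetilde\M$ by
a group $\Gamma$ of order at most four. Lift $h$, and break the ties among the
lifts of each vertex in a fixed order.

A boundary vertex with $j\ge2$ wedges has lifts with $2j-2$ wedges. In all other
cases lifting preserves the number of wedges. Hence a vertex is critical exactly
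when its lifts are. The group $\Gamma$ permutes the components of the preimage
of each contour, and of each arc, transitively. So the arcs of $\RG$ are the
orbits of those arcs of the lifted Reeb graph that join lifts of different
vertices. The other lifted arcs come from the tie-breaking and need no
certificate.

We maintain the structure of Section~\ref{sec:events} on $\widetilde\M$. A swap
of $u$ and $v$ becomes at most $16$ swaps of their lifts. If no edge of $\M$ and
no arc of $\RG$ joins $u$ and $v$, then Lemma~\ref{lem:quiet} applies to each of
these in turn. Otherwise we perform them one by one, and repair the structure
whenever an edge or arc joins the two lifts.

Every arc that changes is afterwards incident to $u$ or $v$, or passes through
one of them. To recompute these orbits, take one edge from each wedge of $u$ and
$v$, and locate all its lifts at a height just next to that vertex. This takes
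$O(\mu\log^4n)$ time and completes the proof of Theorem~\ref{thm:main}.

\subsection{The number of events}
Let $\kappa$ be the number of changes of $\RG$ as a directed graph with labeled
nodes. Every interchange destroys an arc from $u$ to $v$, so there are at most
$\kappa$ interchanges. If adjacent vertices swap $O(1)$ times, there are $O(n)$
local events. For bounded $\mu$, the total time is therefore
$O((n+\kappa)\log^4n)$.

The operation $\textsc{ChangeHeight}(v,r)$ of~\cite{source} moves one vertex
continuously to height $r$. For bounded $\mu$ it takes
$O((\deg(v)+k)\log^4n)$ amortized time on any surface, where $k$ is the number
of interchanges on the way.

\subsection{Contour trees in higher dimensions}
When the Reeb graph has no loops, the same certificates work in every dimension.
This needs only the point location method of~\cite{source}. In a general
complex, call a vertex regular if its lower and upper links are both non-empty
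and connected, and take all other vertices as nodes.

\begin{theorem}
On a simply connected simplicial complex with $n$ vertices of bounded degree,
the contour tree can be maintained in $O(n)$ space, with one certificate per edge
and per arc, in $O(\log n)$ worst-case time per failure.
\end{theorem}
\begin{proof}
Consider a swap, and temporarily regard $u$ and $v$ as nodes. The components of
$h^{-1}[y^-,y^+]$, and the contours bounding them, do not depend combinatorially
on the order of $u$ and $v$. If the two vertices lie in different components,
nothing changes. Otherwise exactly one arc joins them, both before and after the
swap, because the graph is a tree. After the swap, an arc entering the component
from below ends at $v$ if its contour crosses an edge entering $v$, and at $u$
otherwise. An arc leaving it above starts at $u$ if its contour crosses an edge
leaving $u$, and at $v$ otherwise.

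Suppose that $u$ and $v$ are not adjacent and one of them is regular. Suppressing
that vertex amounts to contracting the arc between them, which gives the same
tree before and after. So the tree changes only when a certificate fails.

At a failure, every arc concerned crosses one of the $O(1)$ edges at $u$ or $v$,
so it suffices to locate $O(1)$ points. As in~\cite{source}, let each vertex
point to a lower and to a higher neighbor whenever these exist. Store the two
resulting forests and the contour tree as link-cut trees. Two root queries
extend an edge to an ascending path from a minimum to a maximum. Its image is the
unique tree path between them, which we search by height in $O(\log n)$ time. An
event changes $O(1)$ pointers and arcs.
\end{proof}

Two questions remain open. One is whether $O(\log n)$ worst-case time per event
and linear space are possible on surfaces of arbitrary genus. The other is
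whether these certificates allow polylogarithmic time on higher-dimensional
complexes whose Reeb graphs have loops. Our method does not apply there, since
the strands crossing a contour no longer have a cyclic order.

\end{document}
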